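\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Gm}{G^{(\mathrm{mag})}}
\newcommand{\Ge}{G^{(\mathrm{ele})}}

\title{Exact Borel resummation of the large $N$ expansion\\ of an integrated correlator in $\cN=4$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatsuda and Okuyama found numerically that the genus expansion of the Dorigoni--Green--Wen integrated correlator has D3-instanton ambiguities, and conjectured their complete form. We compute the Borel transform of this expansion exactly, at every value of the 't Hooft coupling, and prove their conjecture with the D3-instantons in closed form. We find that each real Borel singularity is accompanied by two complex ones, shifted by $\pm2\pi\ri$, and that there are no others on the principal sheet. At integer $N$ the real and complex contributions cancel. As a result, the ordinary Borel sum along a tilted ray equals the zero-instanton correlator for every $N\geq2$, with no corrections. We also resum every Yang--Mills instanton sector exactly. In these sectors the Borel singularities lie at the actions of pairs of D3-branes, with charges $n+m$ and $n-m$ for each factorization $mn$ of the instanton number.
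\end{abstract}

\section{Introduction}
In the AdS/CFT correspondence \cite{Maldacena}, the $1/N$ expansion of $\cN=4$ $SU(N)$ supersymmetric Yang--Mills theory (SYM) at fixed $\la=g_{\rm YM}^2N$ is the genus expansion of type IIB string theory. This series is expected to diverge at a rate set by D-brane effects. One would like to know which branes appear, and whether the series determines the answer at finite $N$. These questions can be studied at finite $\la$ for the integrated four-point correlator $\cG_N$ introduced in \cite{Binder}. Dorigoni, Green and Wen \cite{DGW1,DGW2} proposed a lattice sum for $\cG_N$, valid for all $N$ and all complexified couplings $\tau$. Collier and Perlmutter \cite{CP} analyzed it by spectral methods and emphasized a second, dual 't Hooft limit, in which $\til\la=16\pi^2N/g_{\rm YM}^2$ is fixed.

In \cite{HO}, Hatsuda and Okuyama studied the genus expansions $\sum_gN^{2-2g}G_g(\la)$ and $\sum_gN^{1-2g}\til G_g(\til\la)$ of the zero-instanton sector in these two limits. They extrapolated numerically the parts of $G_g$ and $\til G_g$ which grow at strong coupling, and found ambiguities of order $e^{-NA(x)}$ and $e^{-NA(y)}$, where
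\begin{equation}
A(x)=4\Bigl[\arcsinh x+x\sqrt{1+x^2}\Bigr],\qquad x=\frac{\pi}{\sqrt\la},\qquad y=\frac{\pi}{\sqrt{\til\la}}.
\label{eq:A}
\end{equation}
Since $\frac12A$ is the D3-brane action of Drukker and Fiol \cite{DF}, they named these effects magnetic and electric D3-instantons. They conjectured that the full Borel discontinuities are the multi-covering sums
\begin{equation}
\sum_{n\geq1}\frac1n\Gm(N,nx),\qquad\sum_{n\geq1}\Ge(N,ny),
\label{eq:HOconj}
\end{equation}
where $\Gm$ and $\Ge$ were given as formal series in $1/N$. They left open the sectors with Yang--Mills instantons, i.e.\ D-instantons.

The closest later works are \cite{DGWX,DT}. Dorigoni, Green, Wen and Xie \cite{DGWX} found a generating function in $N$ for the kernel $B_N(t)$ of the lattice sum. They wrote $B_N(t)$ as an integral over a cut, which is a median Borel sum at fixed $t$. A saddle point analysis of the $t$-integral then gave the modular invariant completion of the large $N$ expansion at fixed $\tau$, and recovered the two formal series of \cite{HO}. Dorigoni and Treilis \cite{DT} obtained this completion from a modular invariant Borel kernel. In the 't Hooft limit, their method resums the strong coupling expansion genus by genus. These techniques have since been applied to correlators of heavy operators \cite{ADT,BDW}. To our knowledge, the Borel transform of the sum over genera at fixed $\la$ has not been determined, in any instanton sector.

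In this paper we determine it. Starting from the generating function of \cite{DGWX}, we write each Fourier mode of $\cG_N$ as an absolutely convergent Laplace transform in $N$ at fixed 't Hooft coupling. This leads to the following results, valid at every value of the coupling.
\begin{itemize}
\item The singularities of the Borel transform of $\sum_gN^{2-2g}G_g(\la)$ on its principal sheet are
\begin{equation}
\pm A(nx),\qquad \pm A(nx)+2\pi\ri,\qquad\pm A(nx)-2\pi\ri\qquad(n\geq1).
\end{equation}
The jump at each complex point is $-\frac12$ times the jump at the corresponding real point. The same holds for the dual expansion with $x\to y$.
\item The conjecture \eqref{eq:HOconj} holds, and $\Gm$ and $\Ge$ have closed forms in terms of a Whittaker function. The large genus formula of \cite{HO} holds for the complete $G_g(\la)$.
\item For every integer $N\geq2$, the ordinary Borel sum along any ray with angle between $\arctan(2\pi/A(x))$ and $\pi/2$ equals the exact zero-instanton correlator.
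\item In the sector with $k\neq0$ instantons, the singularities on the positive axis lie at the actions
\begin{equation}
A_{n,m}=\frac12A\bigl((n+m)x\bigr)+\frac12A\bigl((n-m)x\bigr),\qquad mn=|k|,\quad m,n\geq1.
\label{eq:Anm}
\end{equation}
The median Borel sum is exact in every sector.
\end{itemize}
As in \cite{HO}, the lattice sum is our starting point. Its zero-instanton part has been derived from localization \cite{HO,DGWX}. For $k\ne0$, our statements are about the lattice sum, and apply to the gauge theory through the formula of \cite{DGW1,DGW2}.

In section \ref{sec:laplace}, we review the Fourier modes of $\cG_N$ and derive the Laplace representation. In section \ref{sec:borel}, we describe the Borel plane of the two genus expansions and resum them. Section \ref{sec:D3} contains the closed forms of the D3-instantons, and section \ref{sec:Dinst} treats the D-instanton sectors. Open problems are collected in section \ref{sec:conclusion}. Appendix \ref{app:bounds} proves the estimates used in the text, and appendix \ref{app:coeff} compares our closed forms with the coefficients of \cite{HO}.

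\section{Laplace representation}\label{sec:laplace}
Throughout the paper, $N\geq2$ is an integer.

\subsection{Fourier modes}
Let $\tau=\tau_1+\ri\tau_2=\theta/2\pi+4\pi\ri/g_{\rm YM}^2$. The formula of \cite{DGW1,DGW2} is
\begin{equation}
\cG_N=\frac12\sum_{(m,n)\in\mZ^2}\int_0^\infty dt\,B_N(t)e^{-tM_{m,n}},\qquad M_{m,n}=\frac{\pi}{\tau_2}|m+n\tau|^2.
\end{equation}
Here $B_N(t)$ is a rational function whose only pole is at $t=-1$. It vanishes at $t=0$ and obeys $B_N(1/t)=tB_N(t)$. In the normalization of \cite{HO}, its generating function is \cite[eq.~(2.2)]{DGWX}
\begin{equation}
\sum_{N\geq2}B_N(t)z^N=\frac{3tz^2\bigl[(t-3)(3t-1)(t+1)^2-z(t+3)(3t+1)(t-1)^2\bigr]}{(1-z)^{3/2}\bigl[(t+1)^2-(t-1)^2z\bigr]^{7/2}}.
\label{eq:gen}
\end{equation}
The Fourier expansion $\cG_N=\sum_ke^{\ri k\theta}\cG_N^{(k)}$ follows from the Poisson formula
\begin{equation}
\sum_{m\in\mZ}e^{-tM_{m,n}}=\sqrt{\frac{\tau_2}{t}}\sum_{m\in\mZ}e^{\ri mn\theta-\pi\tau_2(n^2t+m^2/t)}.
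\label{eq:poisson}
\end{equation}
Note that $\pi\tau_2=4Nx^2$ and $\pi/\tau_2=4Ny^2$. In terms of
\begin{equation}
I_\nu(a,b)=\int_0^\infty dt\,t^{-\nu}B_N(t)e^{-NV(t)},\qquad V(t)=4\Bigl(a^2t+\frac{b^2}{t}\Bigr),
\end{equation}
the Fourier modes read \cite{DGW2,HO}
\begin{align}
\cG_N^{(0)}&=2\sqrt{\tau_2}\sum_{n\geq1}I_{1/2}(nx,0)=\frac{N(N-1)}4+2\sum_{n\geq1}I_0(ny,0),\label{eq:zero}\\
\cG_N^{(k)}&=\sqrt{\tau_2}\sum_{mn=|k|,\;m,n\geq1}I_{1/2}(nx,mx)\qquad(k\neq0).\label{eq:kmode}
\end{align}
The functions $G_g(\la)$ and $\til G_g(\til\la)$ are the coefficients of the asymptotic expansions
\begin{equation}
\cG_N^{(0)}\sim\sum_{g\geq0}N^{2-2g}G_g(\la),\qquad
\cG_N^{(0)}-\frac{N(N-1)}4\sim\sum_{g\geq0}N^{1-2g}\til G_g(\til\la)
\end{equation}
at fixed $x$ and at fixed $y$, respectively.

\subsection{Integral representation of $B_N(t)$}
The cut integral for $B_N(t)$ in \cite{DGWX} has non-integrable endpoint singularities and needs a regularization. We remove them by extracting a factor $N(N^2-1)$. Set $z=e^\mu$, $t=e^\rho$ and
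\begin{equation}
u=\cosh\rho,\qquad w=\coth\frac\mu2,\qquad\sigma^2=\sinh^2\frac\mu2=\frac1{w^2-1},\qquad X=u-w.
\end{equation}
In these variables \eqref{eq:gen} becomes
\begin{equation}
\sqrt t\sum_NB_N(t)z^N=\frac{3}{32\sqrt2}\,\frac{3u^2+2uw-5}{\sigma^4X^{7/2}}=\frac{1}{8\sqrt2\,\sigma^4}\,\del_\rho^2X^{-3/2}.
\end{equation}
Since $\del_\mu=-\frac12(w^2-1)\del_w$, any function $f(w)$ satisfies
\begin{equation}
(\del_\mu^2-1)(\sigma^2f)=\frac{w^2-1}{4}f''-\frac w2f'+\frac12f,\qquad
\del_\mu(\del_\mu^2-1)(\sigma^2f)=-\frac{f'''}{8\sigma^4}.
\label{eq:bol}
\end{equation}
The second relation is a case of Bol's identity \cite{Bol}. We apply it to $f=X^{3/2}$, for which
\begin{equation}
f'''=\frac38X^{-3/2},\qquad\del_\rho^2X^{3/2}=\frac34\,\frac{3u^2-2uw-1}{\sqrt X}.
\label{eq:X32}
\end{equation}
This gives
\begin{equation}
\sqrt t\sum_NB_N(t)z^N=-\sqrt2\,\del_\mu(\del_\mu^2-1)\Bigl[\frac{\sigma^2(3u^2-2uw-1)}{\sqrt{u-w}}\Bigr].
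\end{equation}
On the coefficient of $z^N$, the differential operator acts as $N(N^2-1)$. For $t\neq1$, the bracket has a simple pole at $z=0$, is $\cO(z)$ at infinity, and has a cut on $1\leq z\leq e^{\mu_t}$, where
\begin{equation}
\mu_t=2\log\Bigl|\frac{1+t}{1-t}\Bigr|.
\end{equation}
On the two sides $z\pm\ri0$ of the cut we have $\sqrt{u-w}=\pm\ri\sqrt{w-u}$. Collapsing the Cauchy integral for the coefficient of $z^N$ onto the cut, we obtain
\begin{equation}
B_N(t)=N(N^2-1)\int_0^{\mu_t}d\mu\,e^{-N\mu}\kappa(t,\mu),\qquad
\kappa=\frac{\sqrt2}{\pi}\,\frac{\sigma^2(3u^2-2uw-1)}{\sqrt{t(w-u)}}.
\label{eq:Blap}
\end{equation}
For $\mu>\mu_t$, let $\til\kappa$ be the same expression with $\sqrt{t(u-w)}$ in the denominator, and define
\begin{equation}
C_N(t)=N(N^2-1)\int_{\mu_t}^\infty d\mu\,e^{-N\mu}\,\til\kappa(t,\mu).
\label{eq:C}
\end{equation}
This function obeys $C_N(1/t)=tC_N(t)$. It plays the role of the non-perturbative part of $B_N(t)$ in \cite{DGWX}.

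The variable $v=\tanh(\mu/4)$ makes the kernel algebraic. We have $\kappa\,d\mu=K\,dv$ with
\begin{equation}
K(t,v)=\frac8\pi\,\frac{v^{3/2}P(t,v)}{t^2(1-v^2)^3\sqrt{t-v}\,\sqrt{1-tv}},\qquad
P=v(3+2t^2+3t^4)-2t(1+t^2)(1+v^2),
\label{eq:K}
\end{equation}
and the range $0<\mu<\mu_t$ becomes $0<v<\min(t,1/t)$. For $t>1$ we have $\til\kappa\,d\mu=\til K\,dv$, where $\til K$ is $K$ with $\sqrt{1-tv}$ replaced by $\sqrt{tv-1}$. In appendix \ref{app:bounds} we show that
\begin{equation}
\int_0^{\mu_t}d\mu\,e^{-N\mu}|\kappa|\leq c\min(t,t^{-2}),\qquad
\int_{\mu_t}^\infty d\mu\,e^{-N\mu}|\til\kappa|\leq c\max(t^{3/2},t^{-5/2}),
\label{eq:bounds}
\end{equation}
where $c$ denotes a constant. These bounds justify all exchanges of sums and integrals along the real axis below.

Substituting \eqref{eq:Blap} into $I_\nu(a,b)$ gives a Laplace transform in $N$ with respect to
\begin{equation}
\zeta=\mu+V(t).
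\end{equation}
We will use $\zeta$ as the Borel variable.

\section{Borel plane of the genus expansion}\label{sec:borel}
In this section $b=0$ and $\nu\in\{0,\frac12\}$. We first state the results. Let $v_a(\zeta)$ be the inverse of $h(v)=4a^2v+4\artanh v$ with $v_a(0)=0$, and define
\begin{equation}
\Phi_\nu(\zeta;a)=\frac1{4a^2}\int_0^{v_a(\zeta)}dv\,t^{-\nu}K(t,v),\qquad t=\frac{\zeta-4\artanh v}{4a^2}.
\label{eq:Phi}
\end{equation}
The Borel transforms of the two genus expansions are
\begin{equation}
\Phi(\zeta)=\sum_{n\geq1}\Phi_{1/2}(\zeta;nx)=\sum_{g\geq0}\frac{\gamma_g\,\zeta^{2g+\frac12}}{\Gamma(2g+\frac32)},\qquad
\til\Phi(\zeta)=\sum_{n\geq1}\Phi_0(\zeta;ny)=\sum_{g\geq0}\frac{\til\gamma_g\,\zeta^{2g+1}}{\Gamma(2g+2)},
\label{eq:Phisum}
\end{equation}
in the sense that, with $\gamma_{-1}=\til\gamma_{-1}=0$,
\begin{equation}
G_g(\la)=\frac{4x}{\sqrt\pi}(\gamma_g-\gamma_{g-1}),\qquad\til G_g(\til\la)=2(\til\gamma_g-\til\gamma_{g-1}).
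\label{eq:Ggamma}
\end{equation}
The differences come from an overall factor $1-N^{-2}$, which we keep outside the Borel integral. The Borel sums in the direction $\vartheta$ are then
\begin{equation}
\cS_\vartheta=2\sqrt{\tau_2}\,N(N^2-1)\int_0^{e^{\ri\vartheta}\infty}d\zeta\,e^{-N\zeta}\Phi(\zeta),\qquad
\til\cS_\vartheta=2N(N^2-1)\int_0^{e^{\ri\vartheta}\infty}d\zeta\,e^{-N\zeta}\til\Phi(\zeta).
\end{equation}
The lateral sums $\cS_\pm$ and $\til\cS_\pm$ are defined by integrating the boundary values at $\zeta=\xi\pm\ri0$ over $\xi>0$. Finally, we define
\begin{equation}
\Gm(N,x)=8\ri x\sqrt{\frac N\pi}\int_1^\infty\frac{dt}{\sqrt t}\,C_N(t)e^{-4Nx^2t},\qquad
\Ge(N,y)=4\ri\int_1^\infty dt\,C_N(t)e^{-4Ny^2t}.
\label{eq:Gdef}
\end{equation}
We will prove the following for every $\la>0$.
\begin{enumerate}
\item[(i)] The function $\zeta^{-1/2}\Phi(\zeta)$ is even, and holomorphic on the plane cut along the six horizontal half-lines $\pm[A(x),\infty)+2\pi\ri j$ with $j=0,\pm1$. We call this the principal sheet. The function continues through the cuts from either side, except at the branch points $\pm A(nx)+2\pi\ri j$ with $n\geq1$.
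\item[(ii)] Let $\mathrm{Disc}$ denote the value above a cut minus the value below it. Away from the branch points,
\begin{equation}
\mathrm{Disc}\,\Phi(\xi\pm2\pi\ri)=-\frac12\,\mathrm{Disc}\,\Phi(\xi)\qquad(\xi>0).
\label{eq:half}
\end{equation}
\item[(iii)] The lateral sums are
\begin{equation}
\cS_\pm=\cG_N^{(0)}\pm\frac12\sum_{n\geq1}\frac1n\Gm(N,nx).
\label{eq:lateral}
\end{equation}
\item[(iv)] Along a tilted ray there is no correction:
\begin{equation}
\cS_\vartheta=\cG_N^{(0)}\qquad\text{for}\quad\arctan\frac{2\pi}{A(x)}<|\vartheta|<\frac\pi2.
\label{eq:tilted}
\end{equation}
\end{enumerate}
For every $\til\la>0$, the same four statements hold after the replacements
\begin{equation}
\zeta^{-1/2}\Phi\to\zeta^{-1}\til\Phi,\quad \cS\to\til\cS,\quad x\to y,\quad\cG_N^{(0)}\to\cG_N^{(0)}-\frac{N(N-1)}4,\quad\frac1n\Gm\to\Ge.
\end{equation}
Statement (iii) contains the conjecture \eqref{eq:HOconj}. It also says that the median sum $\frac12(\cS_++\cS_-)$ is exact (see \cite{AS} for median summation).

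We prove these statements for a single term $\Phi_\nu(\zeta;a)$. The sums \eqref{eq:Phisum} converge locally uniformly by appendix \ref{app:bounds}. We write $A=A(a)$.

\subsection{Analytic continuation}
The two square roots in \eqref{eq:K} are controlled by
\begin{equation}
t-v=\frac{\zeta-h(v)}{4a^2},\qquad1-tv=\frac{v\bigl(\hat h(v)-\zeta\bigr)}{4a^2},\qquad\hat h(v)=\frac{4a^2}v+4\artanh v.
\label{eq:roots}
\end{equation}
On $(0,1)$ we have $\hat h>h$. There $\hat h$ is strictly convex, with minimum $A$ at $v=a/\sqrt{1+a^2}$.

We first determine the domain of $v_a$. In the open first quadrant, $\im h'=4\im(1-v^2)^{-1}>0$. Since the quadrant is convex, $h$ is injective on it, and $h$ maps it into itself. The positive imaginary axis is mapped onto itself, and $(0,1)$ is mapped onto $(0,\infty)$. For $v>1$,
\begin{equation}
h(v+\ri0)=\hat h(1/v)+2\pi\ri,
\label{eq:slit}
\end{equation}
which runs along the half-line $[A,\infty)+2\pi\ri$ and back. Also $h\to\infty$ as $v\to1$ or $v\to\infty$. The image of the quadrant is therefore the quadrant with this half-line removed. By reflection, $v_a$ is holomorphic on
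\begin{equation}
\Omega_a=\mathbb C\setminus\bigcup_{j=\pm1}\bigl(\pm[A,\infty)+2\pi\ri j\bigr),
\end{equation}
and $\im v_a(\zeta)$ has the sign of $\im\zeta$.

Now let $\zeta\in\Omega_a$ with $\im\zeta>0$. In \eqref{eq:Phi} we take the path $v=v_a(\zeta')$, where $\zeta'$ runs from $0$ to $\zeta$ inside the simply connected region $\Omega_a\cap\{0<\im\zeta'<\im\zeta\}$. Along such a path,
\begin{equation}
\im v>0,\qquad\im(t-v)=\frac{\im(\zeta-\zeta')}{4a^2}>0,\qquad\im t>0.
\end{equation}
A product of two numbers in the upper half-plane is never in $[0,\infty)$, so $1-tv\notin(-\infty,1]$. Hence the integrand is holomorphic along the path, with principal branches for all powers. It is integrable at both ends. The integral is independent of the path. It is holomorphic in $\zeta$, as one sees by rescaling a fixed path in proportion to $\zeta$. The lower half-plane follows by complex conjugation.

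For $\zeta$ near the real interval $(-A,A)$ we use the straight path $\zeta'=s\zeta$ with $0\leq s\leq1$. Then $v/(s\zeta)$ and $t/\zeta$ are even, holomorphic and non-vanishing in $\zeta$. By \eqref{eq:roots}, $1-tv>0$ for $\zeta\in(-A,A)$. The integrand is thus $\zeta^{1-\nu}s^{3/2}(1-s)^{-1/2}$ times an even holomorphic function of $\zeta$. It follows that $\zeta^{\nu-1}\Phi_\nu$ is even and holomorphic on $\Omega_a\setminus\pm[A,\infty)$.

\subsection{Discontinuities}\label{sec:disc}
Consider first $\zeta=\xi+\ri\epsilon$ with $\xi>A$. We can run the path along the real $v$-axis, except for a short final segment. On the real part of the path $\im(1-tv)<0$. As $\epsilon\to0$, the function $1-tv$ acquires two simple zeros $v_-<v_+$, which solve $\hat h(v)=\xi$. They lie strictly between $0$ and $v_a(\xi)$. Between them $\sqrt{1-tv}\to-\ri\sqrt{tv-1}$. By dominated convergence,
\begin{equation}
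\Phi_\nu(\xi\pm\ri0)=\Phi^{\rm R}_\nu(\xi)\pm\ri\Phi^{\rm I}_\nu(\xi),\qquad
\Phi^{\rm I}_\nu(\xi)=\frac1{4a^2}\int_{v_-}^{v_+}dv\,t^{-\nu}\til K(t,v).
\label{eq:RI}
\end{equation}
Here $\Phi_\nu^{\rm R}$ is the integral \eqref{eq:Phi} restricted to $tv<1$. For $0<\xi<A$ we set $\Phi^{\rm R}_\nu=\Phi_\nu$ and $\Phi^{\rm I}_\nu=0$. Indenting the path around $v_\pm$ continues each boundary value through the cut at any $\xi>A$.

At $\xi=A$ the two zeros merge. In a local coordinate $q$ with $\hat h=A+q^2$, the nearby part of the integral has the form
\begin{equation}
\int\frac{dq\,H(q,\zeta)}{\sqrt{q^2-(\zeta-A)}},
\end{equation}
with $H$ holomorphic. Moreover $H(0,A)\neq0$, because $3u^2-2uw-1=u^2-1$ at $w=u$. Since $|q^2-(\zeta-A)|\geq\bigl|q^2-|\zeta-A|\bigr|$, we have $\Phi_\nu=\cO(|\log|\zeta-A||)$ near $A$. Setting $q=s\sqrt{\xi-A}$ in $\Phi_\nu^{\rm I}$ gives a convergent expansion
\begin{equation}
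\Phi^{\rm I}_\nu(\xi)=\sum_{j\geq0}d_j\frac{(\xi-A)^j}{j!},\qquad d_0>0,
\label{eq:dj}
\end{equation}
for small $\xi-A>0$. In particular, $A$ is a branch point.

Next consider $\zeta=\xi+2\pi\ri$ with $\xi>A$. In the upper half $v$-plane, $0<4\im\artanh v<2\pi$. Hence $\im t>0$ there. Also $\zeta-h(v)\notin(-\infty,0]$, because $h$ omits the half-line $[A,\infty)+2\pi\ri$. The integrand is therefore holomorphic on the whole upper half $v$-plane, and the two boundary values differ only in the endpoint. By \eqref{eq:slit}, the endpoint is $1/v_+$ from below and $1/v_-$ from above. Both are simple roots of $h(v)=\zeta$ at which $1-tv\neq0$, so each boundary value continues through the cut.

Between the two endpoints we have $t>v>1$ and $\sqrt{1-tv}=-\ri\sqrt{tv-1}$. Thus
\begin{equation}
\mathrm{Disc}\,\Phi_\nu(\xi+2\pi\ri)=\frac{\ri}{4a^2}\int_{1/v_+}^{1/v_-}dv\,t^{-\nu}\til K(t,v),\qquad t=\frac{\xi-4\artanh(1/v)}{4a^2}.
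\end{equation}
From \eqref{eq:K} we have $\til K(t,1/v)=-v^2\til K(t,v)$. The substitution $v\to1/v$ then gives
\begin{equation}
\mathrm{Disc}\,\Phi_\nu(\xi+2\pi\ri)=-\ri\Phi^{\rm I}_\nu(\xi)=-\frac12\mathrm{Disc}\,\Phi_\nu(\xi).
\end{equation}
The cut at $\im\zeta=-2\pi$ follows by conjugation. Since $d_0\neq0$, the points $A\pm2\pi\ri$ are branch points. This proves (i) and (ii).

\subsection{Borel resummation}
Let us change variables from $(\xi,v)$ back to $(t,v)$. The domain of $\Phi^{\rm R}_\nu$ becomes $0<v<\min(t,1/t)$, and the domain of $\Phi_\nu^{\rm I}$ becomes $t>1$, $1/t<v<1$. By \eqref{eq:Blap} and \eqref{eq:C},
\begin{equation}
N(N^2-1)\int_0^\infty d\xi\,e^{-N\xi}\Phi_\nu(\xi\pm\ri0)=I_\nu(a,0)\pm\ri\int_1^\infty dt\,t^{-\nu}C_N(t)e^{-4Na^2t}.
\label{eq:lat1}
\end{equation}
By \eqref{eq:bounds}, the integral on the left converges absolutely, and the integral of the absolute value is $\cO(a^{2\nu-4})$ at large $a$. We can therefore sum over $n$. Together with \eqref{eq:zero} and $\sqrt{\tau_2}=2x\sqrt{N/\pi}$, this proves (iii).

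Watson's lemma, applied to the real part of the summed equation, proves \eqref{eq:Ggamma}. As a check, the leading small $\zeta$ behavior of \eqref{eq:Phi} gives, with $s=v/t$,
\begin{equation}
G_0(\la)=\frac{2x}\pi\sum_{n\geq1}\int_0^1\frac{ds\,s^{3/2}(3s-2)}{\sqrt{1-s}\,(n^2x^2+s)^{3/2}}=\frac{3\zeta(3)}{8\pi^2}\la-\frac{75\zeta(5)}{128\pi^4}\la^2+\cdots,
\end{equation}
which is the known planar series \cite{DGW2,HO}.

We turn to (iv). By conjugation we may take $\vartheta>0$. The ray $L=e^{\ri\vartheta}\mathbb R_+$ passes above all the cuts in the right half-plane, for every $a\geq x$. In appendix \ref{app:bounds} we show that on such rays
\begin{equation}
|\Phi_\nu(\zeta;a)|\leq c\,a^{2\nu-4}|\zeta|^{1-\nu}(1+|\zeta|)^4,
\label{eq:growth}
\end{equation}
uniformly in $a\geq x$. The same bound holds for the integral of the absolute value along the straight path. So the Borel integral converges and commutes with the sum over $n$.

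Write $\zeta=\zeta'+\zeta''$ with $\zeta',\zeta''\in L$. Then $v=v_a(\zeta')$ and $t=v+\zeta''/4a^2$, so
\begin{equation}
\int_Ld\zeta\,e^{-N\zeta}\Phi_\nu(\zeta;a)=\int_{v_a(L)}dv\,e^{-4N\artanh v}\int_{v+L}dt\,t^{-\nu}K(t,v)e^{-4Na^2t}.
\end{equation}
The inner integral is holomorphic for $\im v>0$. In closed subsectors of the upper half-plane, it is $\cO(|v|^{1-\nu})$ at the origin and is bounded by a power of $|v|$ times $e^{-4Na^2\re v}$ at infinity. The curve $v_a(L)$ lies in the first quadrant. It is tangent to $L$ at the origin and stays at a bounded distance from $L$. We can therefore replace it by $L$. Exchanging the integrals, we get
\begin{equation}
\int_Ld\zeta\,e^{-N\zeta}\Phi_\nu(\zeta;a)=\int_Ldt\,t^{-\nu}e^{-4Na^2t}\int_0^tdv\,e^{-4N\artanh v}K(t,v).
\end{equation}
The $v$-integral is holomorphic for $t$ in the right half-plane cut along $[1,\infty)$. On $(0,1)$ it equals $B_N(t)/N(N^2-1)$, so it equals this function everywhere. For integer $N$, the function $B_N(t)$ is rational and regular in the right half-plane. We can thus rotate $L$ back to the positive axis, and we find $I_\nu(a,0)/N(N^2-1)$. This proves (iv).

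This proof did not use \eqref{eq:half}, and the two results check each other. Lifting the contour of $\cS_+$ past the cut at $\im\zeta=2\pi$ multiplies the correction in \eqref{eq:lateral} by
\begin{equation}
1-e^{-2\pi\ri N},
\end{equation}
which vanishes at integer $N$.

\subsection{Large genus behavior}
In section \ref{sec:factor} we will show that, as $N\to\infty$,
\begin{equation}
\begin{aligned}
\Gm(N,x)&\sim\frac{16\ri}{\sqrt\pi}\,\frac{N^{5/2}x^{3/2}}{(1+x^2)^{1/4}}\,e^{-NA(x)}\sum_{j\geq0}\frac{g_j(x)}{[8Nx(1+x^2)^{3/2}]^j},\\
\Ge(N,y)&\sim8\ri N^2e^{-NA(y)}\sum_{j\geq0}\frac{h_j(y)}{[8Ny(1+y^2)^{3/2}]^j},
\end{aligned}
\label{eq:series}
\end{equation}
where $g_j$ and $h_j$ are even polynomials and $g_0=h_0=1$. This is the form proposed in \cite{HO}.

Choose $R$ with $A(x)<R<\min\bigl(A(2x),|A(x)+2\pi\ri|\bigr)$. By (i), the only singularities of $\zeta^{-1/2}\Phi$ in the disc $|\zeta|\leq R$ are $\pm A(x)$, and the growth there is at most logarithmic. Cauchy's formula gives
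\begin{equation}
\frac{\gamma_g}{\Gamma(2g+\frac32)}=\frac2\pi\int_{A(x)}^Rd\xi\,\xi^{-2g-\frac32}\,\Phi^{\rm I}_{1/2}(\xi;x)+\cO(R^{-2g}).
\end{equation}
Inserting \eqref{eq:dj}, we obtain
\begin{equation}
\gamma_g\sim\frac2\pi\sum_{j\geq0}d_j\,\frac{\Gamma(2g+\frac12-j)}{A(x)^{2g+\frac12-j}}.
\end{equation}
By \eqref{eq:Ggamma}, passing from $\gamma_g$ to $G_g$ replaces $d_j$ by $\frac{4x}{\sqrt\pi}(d_j-d_{j-2})$, with $d_{-1}=d_{-2}=0$. By \eqref{eq:lat1}, these same numbers are the coefficients of $2\ri N^{5/2-j}e^{-NA(x)}$ in $\Gm$. The dual case is identical. We conclude that, at every fixed coupling,
\begin{equation}
\begin{aligned}
G_g(\la)&\sim16\Bigl(\frac x\pi\Bigr)^{3/2}(1+x^2)^{-1/4}\sum_{j\geq0}\frac{g_j(x)}{[8x(1+x^2)^{3/2}]^j}\,\frac{\Gamma(2g+\frac12-j)}{A(x)^{2g+\frac12-j}},\\
\til G_g(\til\la)&\sim\frac8\pi\sum_{j\geq0}\frac{h_j(y)}{[8y(1+y^2)^{3/2}]^j}\,\frac{\Gamma(2g+1-j)}{A(y)^{2g+1-j}}.
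\end{aligned}
\end{equation}
The first line is the formula which was fitted in \cite{HO} to the positive powers of $\la$ in $G_g$.

\section{D3-instanton}\label{sec:D3}
In this section we evaluate \eqref{eq:Gdef}. Define
\begin{equation}
\cW(Y)=\Gamma(N+1)W_{-N,\frac12}(Y)=\frac Y2\int_1^\infty dp\,e^{-Yp/2}\Bigl(\frac{p-1}{p+1}\Bigr)^N,
\label{eq:W}
\end{equation}
where $W_{-N,\frac12}$ is the Whittaker function. It obeys $\cW''=Q\cW$ with $Q=\frac14+\frac NY$. We also set
\begin{equation}
\chi=\cW'-\frac\cW Y,\qquad E=\cW'^2-Q\cW^2.
\end{equation}
The electric D3-instanton is
\begin{equation}
\Ge(N,y)=\frac\ri\pi\Bigl[3\chi^2-8N\cW\chi+\Bigl(\frac{13}4-\frac{3N}Y\Bigr)\cW^2+\frac{3Y}NE\Bigr]_{Y=4Ny^2}.
\label{eq:closed}
\end{equation}
The magnetic one is its Abel transform,
\begin{equation}
\Gm(N,x)=\frac{8Nx}\pi\int_x^\infty\frac{y\,dy}{\sqrt{y^2-x^2}}\,\Ge(N,y).
\label{eq:abel}
\end{equation}
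The relation \eqref{eq:abel} follows at once from \eqref{eq:Gdef} and $t^{-1/2}=\pi^{-1/2}\int_0^\infty dq\,q^{-1/2}e^{-qt}$. The form of \eqref{eq:closed} was suggested by the Laguerre polynomial expressions for the spectral form factor in appendix A of \cite{HO}.

\subsection{Factorization}\label{sec:factor}
For $t>1$, set $r=\sqrt{2t(u-w)}$ and $p_{1,2}=t\pm r$. As $\mu$ runs from $\mu_t$ to $\infty$, the variable $r$ runs from $0$ to $t-1$. From $2t(w\pm1)=(t\pm1)^2-r^2$ we find
\begin{equation}
e^{-\mu}=\prod_{i=1,2}\frac{p_i-1}{p_i+1},\qquad
\til\kappa\,d\mu=\frac{16}\pi\,\frac{t\bigl[(t^2-1)^2+2(t^2+1)r^2\bigr]}{(p_1^2-1)^2(p_2^2-1)^2}\,dr.
\label{eq:pp}
\end{equation}
Extending the integral symmetrically to $r<0$, we obtain
\begin{equation}
\begin{aligned}
\int_1^\infty dt\,t^{-\nu}C_N(t)e^{-4Na^2t}=\frac{4N(N^2-1)}\pi\int_1^\infty\!\!\int_1^\infty&dp_1dp_2\,t^{1-\nu}\bigl[(t^2-1)^2+2(t^2+1)r^2\bigr]\\
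&\times\prod_{i=1,2}\frac{e^{-Nf(p_i)}}{(p_i^2-1)^2},
\end{aligned}
\label{eq:double}
\end{equation}
where $f(p)=2a^2p+\log\frac{p+1}{p-1}$. This function is convex. Its minimum is at $p_*=\ell/a$ with $\ell=\sqrt{1+a^2}$, and $f(p_*)=\frac12A(a)$. Each of the two integrations thus contributes one Drukker--Fiol action.

Substitute $p=p_*(1+q)$. Then $a^2(p^2-1)=1+\ell^2(2q+q^2)$, and
\begin{equation}
f(p)=\frac12A(a)+2a\ell^3F(q),\qquad F(q)=\int_0^q\frac{(2q'+q'^2)\,dq'}{1+\ell^2(2q'+q'^2)}=q^2+\cdots.
\label{eq:F}
\end{equation}
The Taylor coefficients of $F$ are polynomials in $a^2$. So are those of the remaining factors in the integrand of \eqref{eq:double}, once these are divided by their value $p_*^{1-\nu}a^4$ at $q_1=q_2=0$. Finally, $1-N^{-2}=1-64a^2\ell^6/(8Na\ell^3)^2$. Laplace's method therefore gives
\begin{equation}
2N^2\Bigl(\frac a\ell\Bigr)^\nu e^{-NA(a)}
\end{equation}
times a series in $1/(8Na\ell^3)$ which starts with $1$ and whose coefficients are polynomials in $a^2$. This proves \eqref{eq:series}.

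\subsection{Closed form}
Define
\begin{equation}
T(t)=\int_0^{t-1}dr\,e^{-N\mu}=N\int_{\mu_t}^\infty d\mu\,e^{-N\mu}\sqrt{2tX}.
\end{equation}
By \eqref{eq:W} and \eqref{eq:pp}, we have $\int_1^\infty dt\,e^{-Yt}T(t)=\cW^2/Y^2$. Our task is to express $C_N$ through $T$.

By \eqref{eq:X32}, $\til\kappa=\frac{4\sqrt2}{3\pi}t^{-1/2}\del_\rho^2(\sigma^2X^{3/2})$. The first relation in \eqref{eq:bol} gives
\begin{equation}
(\del_\mu^2-1)(\sigma^2X^{3/2})=\frac14\Bigl(\del_\rho^2-\frac14\Bigr)X^{3/2}.
\end{equation}
Both $X^{3/2}$ and its first derivatives vanish at $\mu=\mu_t$. We may therefore move $\del_\rho^2$ through the $\mu$-integral and integrate by parts twice in $\mu$. The result is
\begin{equation}
\begin{aligned}
C_N(t)&=\frac{\sqrt2N}{3\pi\sqrt t}\,\del_\rho^2\Bigl(\del_\rho^2-\frac14\Bigr)\int_{\mu_t}^\infty d\mu\,e^{-N\mu}X^{3/2}\\
&=\frac1{4\pi}\Bigl(t\del_t+\frac12\Bigr)t\del_t^2\Bigl[\Bigl(t-\frac1t\Bigr)T(t)\Bigr].
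\end{aligned}
\end{equation}
Since $T(t)=\cO((t-1)^{2N+1})$, the Laplace transform in $t$ produces no boundary terms. It turns $t$ into $-\del_Y$, $\del_t$ into $Y$, and $1/t$ into $\int_Y^\infty dY$. The Whittaker equation implies
\begin{equation}
E'=\frac{N\cW^2}{Y^2},\qquad\chi'=Q\cW-\frac\chi Y,
\end{equation}
so the transform of $(t-1/t)T$ is $-2\cW\chi/Y^2+E/N$. Hence
\begin{equation}
\begin{aligned}
\Ge&=\frac\ri\pi\Bigl(Y\del_Y+\frac12\Bigr)\del_Y\Bigl[\frac{Y^2E}N-2\cW\chi\Bigr]\\
&=\frac{2\ri}\pi\Bigl(Y\del_Y+\frac12\Bigr)\Bigl[\frac{YE}N-\chi^2+\Bigl(\frac14-\frac NY\Bigr)\cW^2\Bigr].
\end{aligned}
\end{equation}
Carrying out the last derivative gives \eqref{eq:closed}. In appendix \ref{app:coeff} we extract from it
\begin{equation}
h_1(y)=\frac{28}3y^4+14y^2+\frac92,\qquad g_1(x)=\frac{28}3x^4+14x^2+\frac{39}8,
\label{eq:h1g1}
\end{equation}
in agreement with the numerical results of \cite{HO}.

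\section{D-instanton sectors}\label{sec:Dinst}
We now consider the 't Hooft limit of $\cG_N^{(k)}$. Since $\cG_N^{(-k)}=\cG_N^{(k)}$, we take $k\geq1$. We will show that
\begin{equation}
\cG_N^{(k)}\sim e^{-2\pi\tau_2k}\sum_{j\geq0}N^{\frac12-j}G_{k,j}(\la),\qquad2\pi\tau_2k=8Nkx^2.
\label{eq:kseries}
\end{equation}
We place the origin of the Borel plane of this series at $\zeta=8kx^2$. The Borel transform then continues along both sides of the ray $\zeta>8kx^2$. Its singularities on this ray are exactly the points $A_{n,m}$ in \eqref{eq:Anm}. The lateral sums are
\begin{equation}
\cS^{(k)}_\pm=\cG_N^{(k)}\pm\frac12\sum_{mn=k}D_{n,m},\qquad
D_{n,m}=4\ri\sqrt{\tau_2}\int_1^\infty\frac{dt}{\sqrt t}\,C_N(t)e^{-\pi\tau_2(n^2t+m^2/t)}.
\label{eq:klateral}
\end{equation}
With $\sinh\alpha=(n+m)x$ and $\sinh\beta=(n-m)x$, the corrections behave at large $N$ as
\begin{equation}
D_{n,m}=8\ri xN^{5/2}\sqrt{\frac{2(\tanh\alpha+\tanh\beta)}\pi}\;e^{-NA_{n,m}}\bigl[1+\cO(N^{-1})\bigr].
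\label{eq:Dnm}
\end{equation}

\subsection{Borel transform}
Consider one term of \eqref{eq:kmode}, with $a=nx$ and $b=mx$. Then $V=8ab\cosh(\rho-\rho_0)$, where $e^{\rho_0}=b/a$. Let $\rho_\pm(\zeta)$ be the two solutions of $V=\zeta$ which are real for $\zeta>8ab$, and define
\begin{equation}
\Phi_{n,m}(\zeta)=\int_{\rho_-(\zeta)}^{\rho_+(\zeta)}d\rho\,e^{\rho/2}\,\kappa(e^\rho,\zeta-V).
\label{eq:Phinm}
\end{equation}
Near $\mu=0$, the kernel $\kappa$ is $\mu^{3/2}$ times a holomorphic function. For $\zeta$ near $8ab$ we substitute $4\sqrt{ab}\sinh\frac{\rho-\rho_0}2=s\sqrt{\zeta-8ab}$, so that $\mu=(\zeta-8ab)(1-s^2)$ with $-1\leq s\leq1$. Odd powers of $s$ integrate to zero. Hence $\Phi_{n,m}$ is holomorphic at $8ab$, with
\begin{equation}
\Phi_{n,m}(\zeta)=-\frac{3\cosh\rho_0}{16\sqrt{ab}}\,(\zeta-8ab)^2+\cO\bigl((\zeta-8ab)^3\bigr).
\label{eq:Phinm0}
\end{equation}

To continue it, fix any $\xi>8ab$ and let $\zeta$ be near $\xi$. Split the contour into a fixed real interval and two short segments ending at $\rho_\pm(\zeta)$. On the short segments $|\mu|$ is small, so their contributions are holomorphic at $\xi$. On the real interval, $u$ is real, $\re\mu>0$ and $\im\mu=\im\zeta$. Thus $\im(w-u)$ is non-zero for $\im\zeta\neq0$, with sign opposite to $\im\zeta$. This defines $\Phi_{n,m}$ holomorphically in half-discs above and below $\xi$. By Cauchy's theorem, the definitions agree where the half-discs overlap.

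For $\zeta=\xi$, the zeros of $w-u$ on the contour are the solutions of
\begin{equation}
U(\rho)=\xi,\qquad U=V+\mu_t=V+2\log\coth\frac{|\rho|}2.
\end{equation}
On each of the half-lines $\rho>0$ and $\rho<0$, the function $U$ is strictly convex and tends to $+\infty$ at both ends. The zeros are therefore simple, and can be avoided by indenting the contour, unless $\xi$ is one of the two minima of $U$. As in section \ref{sec:disc}, the growth at a minimum is at most logarithmic. The boundary values are
\begin{equation}
\Phi_{n,m}(\xi\pm\ri0)=\int_{V<\xi<U}d\rho\,e^{\rho/2}\kappa(e^\rho,\xi-V)\pm\ri\int_{U<\xi}d\rho\,e^{\rho/2}\,\til\kappa(e^\rho,\xi-V).
\label{eq:kbv}
\end{equation}
Using \eqref{eq:Blap}, \eqref{eq:C} and \eqref{eq:bounds}, we find
\begin{equation}
N(N^2-1)\int_{8ab}^\infty d\xi\,e^{-N\xi}\Phi_{n,m}(\xi\pm\ri0)=I_{1/2}(a,b)\pm\ri\int_0^\infty\frac{dt}{\sqrt t}\,C_N(t)e^{-NV(t)}.
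\label{eq:klat1}
\end{equation}
The lateral sum $\cS_\pm^{(k)}$ is the left hand side multiplied by $\sqrt{\tau_2}$ and summed over $mn=k$. The inversion $t\to1/t$ maps the region $t<1$ of the term $(n,m)$ to the region $t>1$ of the term $(m,n)$. This proves \eqref{eq:klateral}.

Watson's lemma, applied to the real part of \eqref{eq:klat1}, gives \eqref{eq:kseries}. From \eqref{eq:Phinm0}, the leading coefficient is $G_{k,0}=-\frac34\sqrt{k/\pi}\sum_{d|k}d^{-2}$. This matches the Fourier mode of the leading Eisenstein series found in \cite{CGPWW}.

\subsection{Pairs of D3-branes}
It remains to find the minimum of $U$ on $\rho>0$. The minimum on $\rho<0$ follows by exchanging $n$ and $m$. Set $\eta=\frac12(\alpha+\beta)>0$ and $\delta=\frac12(\alpha-\beta)$, so that
\begin{equation}
a=\sinh\eta\cosh\delta,\qquad b=\cosh\eta\sinh\delta.
\end{equation}
At the point $t=\coth\eta$ we have $\sinh\rho=1/\sinh2\eta$ and $\mu_t=4\eta$. At this point
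\begin{equation}
\del_\rho V=2\sinh2\eta=-\del_\rho\mu_t,\qquad V=2\sinh2\eta\cosh2\delta=\sinh2\alpha+\sinh2\beta.
\end{equation}
The first equation shows that this is the minimum. Since $\frac12A(\sinh\alpha)=2\alpha+\sinh2\alpha$, we get
\begin{equation}
U=(2\alpha+\sinh2\alpha)+(2\beta+\sinh2\beta)=A_{n,m}.
\end{equation}
The second derivative there is
\begin{equation}
\del_\rho^2U=V+2\sinh2\eta\cosh2\eta=4\sinh2\eta\cosh\alpha\cosh\beta.
\end{equation}

Near the minimum, $u-w\simeq\frac12\sinh^2\!\rho\,(\xi-U)$, and so $e^{\rho/2}\til\kappa\simeq2/(\pi\sinh\rho\sqrt{\xi-U})$. As $\xi$ crosses $A_{n,m}$, the last integral in \eqref{eq:kbv} therefore jumps by
\begin{equation}
\frac{2\sqrt2}{\sinh\rho\,\sqrt{\del_\rho^2U}}=\sqrt{2(\tanh\alpha+\tanh\beta)}.
\label{eq:jump}
\end{equation}
All these jumps are positive, so they cannot cancel between different terms. Every $A_{n,m}$ with $mn=k$ is thus a singularity. The contribution of this minimum is analytic in $\xi-A_{n,m}$, as in \eqref{eq:dj}, and Watson's lemma turns \eqref{eq:jump} into \eqref{eq:Dnm}.

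The action $A_{n,m}$ is the sum of two Drukker--Fiol actions with magnetic charges $n+m$ and $n-m$. Since $A$ is odd, the second one enters with a negative sign when $m>n$. Setting $m=0$ gives back the magnetic D3-instanton, because $D_{n,0}=\frac1n\Gm(N,nx)$. At strong coupling, $NA_{n,m}\simeq2n\sqrt{\til\la}$, which is the action of $n$ D-string instantons \cite{CP}. At weak coupling, the terms with $m>n$ have a finite limit relative to the Yang--Mills instanton action,
\begin{equation}
\lim_{\la\to0}\bigl(A_{n,m}-8kx^2\bigr)=2\log\frac{m+n}{m-n}.
\end{equation}
For instance, the relative ambiguity in the two-instanton sector has an exponential factor which tends to $9^{-N}$. This differs from the zero-instanton sector, where the action diverges as $\la\to0$.

\subsection{Sum over sectors}
Finally, we add all Fourier modes, with $\cS^{(0)}_\pm=\cS_\pm$ and $\cS^{(-k)}_\pm=\cS^{(k)}_\pm$. The sums converge absolutely by \eqref{eq:bounds}. The corrections in \eqref{eq:lateral} and \eqref{eq:klateral} combine into $\sum_{n\geq1}\sum_{m\in\mZ}e^{\ri mn\theta}D_{n,|m|}$. Applying \eqref{eq:poisson} in the reverse direction, we arrive at
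\begin{equation}
\cG_N=\sum_{k\in\mZ}e^{\ri k\theta}\cS^{(k)}_\pm\mp\frac12\sum_{n\geq1}\sum_{m\in\mZ}\Ge\biggl(N,\sqrt{\frac{M_{m,n}}{4N}}\biggr).
\label{eq:full}
\end{equation}
This holds for every $N\geq2$ and every $\tau$, with $\Ge$ given by \eqref{eq:closed}.

The last sum runs over the $(p,q)$-strings with non-zero D-string charge, and their multiple coverings. It is the $n\neq0$ part of the modular invariant completion of \cite{DGWX}. The terms with $n=0$ are worldsheet instantons. They do not appear separately in \eqref{eq:full}, because at finite $\la$ they are already contained in the functions $G_g(\la)$.

\section{Conclusions and outlook}\label{sec:conclusion}
We have computed the Borel transform of the 't Hooft expansion of $\cG_N$ in every instanton sector, and of the dual 't Hooft expansion in the zero-instanton sector. For the two genus expansions, we found all singularities on the principal sheet and proved the discontinuity formulas conjectured in \cite{HO}. The complex singularities make the Borel sum along a tilted ray exact at integer $N$. For $k\neq0$, we found the actions \eqref{eq:Anm} and showed that the median sum is exact.

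Some questions remain. For $k\neq0$ we have controlled the Borel transform only near the positive axis. Its complex singularities are needed to determine the large order behavior of $G_{k,j}(\la)$, and we have not classified them.

Our brane interpretation rests only on the values of the actions. It would be useful to construct the bulk configuration with charges $n\pm m$, and to compare its one-loop determinant with \eqref{eq:Dnm}. The shift of the action by $2\pi\ri$ resembles one unit of a topological term multiplied by the flux $N$, but we have not derived it in this way.

The derivation used only the generating function \eqref{eq:gen}. Similar functions are known for the other classical gauge groups \cite{DGWX}, and the same method may apply to them.

\appendix
\section{Estimates}\label{app:bounds}
\subsection{Real axis}
We prove \eqref{eq:bounds}. Note that $e^{-N\mu}(1-v^2)^{-3}\leq(1-v)^{2N-3}\leq1-v$ for $0<v<1$.

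For $0<v<t<1$ we have $1-tv\geq1-v$ and $|P|\leq16t$. Hence
\begin{equation}
\int_0^tdv\,e^{-N\mu}|K|\leq\frac ct\int_0^t\frac{v^{3/2}dv}{\sqrt{t-v}}\leq c'\,t.
\end{equation}
For $t>1$ and $1/t<v<1$ we have $t-v\geq1-v$ and $|P|\leq16t^4$. Hence
\begin{equation}
\int_{1/t}^1dv\,e^{-N\mu}|\til K|\leq c\,t^2\int_{1/t}^1\frac{dv}{\sqrt{tv-1}}\leq c'\,t^{3/2}.
\end{equation}
The other two cases follow from $\kappa(1/t,\mu)=t\kappa(t,\mu)$ and the same relation for $\til\kappa$.

\subsection{Complex Borel plane}
Set $\varepsilon=a^{-2}$ and $\omega=\zeta/4a^2$. Along the straight path $\zeta'=s\zeta$ we have
\begin{equation}
v+\varepsilon\artanh v=s\omega,\qquad t=v+(1-s)\omega.
\end{equation}
It follows that $a^2\omega^{\nu-1}\Phi_\nu$ is holomorphic in $(\varepsilon,\omega)$ near $(0,0)$. Hence $\zeta^{\nu-1}\Phi_\nu=\cO(a^{2\nu-4})$ as $a\to\infty$, uniformly for bounded $\zeta$. The sums \eqref{eq:Phisum} therefore converge locally uniformly.

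To prove \eqref{eq:growth}, fix $\vartheta_0$ with $\arctan(2\pi/A(x))<\vartheta_0<\pi/2$. Let $\Sigma$ be the sector $\vartheta_0\leq\arg\omega\leq\pi-\vartheta_0$. It lies in $\Omega_a$ for all $a\geq x$. For $\omega\in\Sigma$ and $0\leq\varepsilon\leq x^{-2}$, consider the solution of $v+\varepsilon\artanh v=\omega$ in the upper half-plane. It depends continuously on $(\varepsilon,\omega)$, including at $\varepsilon=0$, where $v=\omega$. Both $v/\omega$ and $dv/d\omega$ tend to $1/(1+\varepsilon)$ as $\omega\to0$, and to $1$ as $\omega\to\infty$, uniformly in $\varepsilon$. By compactness, $|v/\omega|$ is bounded above and below, $dv/d\omega$ is bounded, and $v$ stays in a fixed closed sector $\Sigma'\supset\Sigma$ of the open upper half-plane.

Along the straight path, $v$ and $(1-s)\omega$ both lie in the convex sector $\Sigma'$. So $t\in\Sigma'$, and $|t/\omega|$ is bounded above and below. The arguments of $v^2$ and $tv$ stay away from $0$ and $2\pi$, so $|1-v^2|$ and $|1-tv|$ are bounded below. Finally, $|P|\leq c|\omega|(1+|\omega|)^4$ and $|dv|\leq c|\omega|ds$. Altogether,
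\begin{equation}
\frac1{4a^2}\int|dv|\,\bigl|t^{-\nu}K\bigr|\leq\frac c{a^2}\,|\omega|^{1-\nu}(1+|\omega|)^4\int_0^1\frac{ds}{\sqrt{1-s}},
\end{equation}
which gives \eqref{eq:growth}.

\section{First subleading coefficients}\label{app:coeff}
Let $Y=4Ny^2$ and $\ell=\sqrt{1+y^2}$, so that $\sqrt Q=\ell/2y$ and $Q'=-1/(16Ny^4)$. From \eqref{eq:W} and \eqref{eq:F},
\begin{equation}
\cW=2Ny\ell\,e^{-NA(y)/2}\int dq\,e^{-2Ny\ell^3F(q)},\qquad F=q^2+\frac{1-4\ell^2}3q^3+(2\ell^4-\ell^2)q^4+\cdots.
\end{equation}
Laplace's method gives
\begin{equation}
\cW^2=\frac{\pi N}{\sqrt Q}\,e^{-NA(y)}\biggl[1+\frac{\frac43y^4+2y^2+\frac32}{8Ny\ell^3}+\cO(N^{-2})\biggr].
\end{equation}
The Whittaker equation gives $-\cW'/\cW=\sqrt Q+Q'/4Q+\cO(N^{-2})$, and hence $E/\cW^2=\cO(N^{-1})$. The bracket in \eqref{eq:closed} is then
\begin{equation}
\cW^2\Bigl[8N\sqrt Q+4+\frac2{y^2}-\frac1{2y^2\ell^2}+\cO(N^{-1})\Bigr]
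=8N\sqrt Q\,\cW^2\biggl[1+\frac{8y^4+12y^2+3}{8Ny\ell^3}+\cO(N^{-2})\biggr].
\end{equation}
Adding the two corrections gives $h_1$ in \eqref{eq:h1g1}.

For the magnetic case, we regard $\Ge$ as a function of $Y$. Then \eqref{eq:abel} reads
\begin{equation}
\Gm=\frac{\sqrt Y}\pi\int_0^\infty\frac{dq}{\sqrt q}\,\Ge(Y+q),\qquad Y=4Nx^2.
\end{equation}
With $\ell=\sqrt{1+x^2}$, the exponent at $Y+q$ is
\begin{equation}
NA(x)+\frac\ell xq-\frac{q^2}{16Nx^3\ell}+\cO(N^{-2}).
\end{equation}
The mean of $q^2$ with weight $q^{-1/2}e^{-\ell q/x}$ is $3x^2/4\ell^2$. This produces the extra relative correction $\frac38/(8Nx\ell^3)$. Therefore $g_1=h_1+\frac38$, as stated in \eqref{eq:h1g1}.

\end{document}
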